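\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title[A short convergence proof for the multi-fluid scheme]
{A short proof of convergence of the multi-fluid scheme for the Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badsi, Crouseilles and Han-Kwan proved that their multi-fluid scheme for the one-dimensional Vlasov--Poisson system converges at the rate $\mathcal O(h^{2/3})$ in the Wasserstein-$1$ distance, $h$ being the step of the velocity grid. We give a short and elementary proof, in which each particle is followed through all the remappings and compared directly with its exact trajectory. No stability theorem and no Euler--Poisson well-posedness theorem is quoted. The same argument gives uniform convergence of the electric field, and the optimal rate $\mathcal O(h)$ when the Coulomb kernel is regularized at scale $h$.
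\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General context}
A collisionless plasma can be described as a superposition of pressureless fluids driven by a common electric field. A general theory of this description is given in \cite{BEH}. The obstacle to its numerical use is that the fluid velocities develop shocks. Badsi, Crouseilles and Han-Kwan \cite{BCH} overcome it by rounding the velocities to a grid of step $h$ whenever they become too steep, an operation called \emph{remapping}. They regularize the Coulomb kernel at a scale $\delta$ and show that, in dimension one, the scheme reaches any time $T$ after $\mathcal O(\delta^{-1/2})$ remappings, with an error $\mathcal O(h^{2/3})$ if $\delta\sim h^{2/3}$ \cite[Theorem 5.1]{BCH}. The initial datum need not be smooth.

Their proof is the only one we know of. It constructs the fluids by adapting the Sobolev well-posedness theory of \cite{BEH}, identifies them with a kinetic solution through Loeper's uniqueness theorem \cite{Loeper}, and bounds their lifespan by a Riccati inequality. A counting estimate shows that the hypotheses of the existence theorem survive each remapping. The error is then split by means of an intermediate regularized solution, and each part is controlled by a form of Hauray's weak--strong stability estimate \cite{Hauray}.

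\subsection{The multi-fluid scheme along trajectories}
Seen from one particle, a remapping is a change of velocity of size at most $h/2$. We therefore label the particles by their initial state, once and for all, and regard the whole scheme as a differential equation with small kicks. Two facts then suffice.
\begin{itemize}
\item (Lifespan) The distance between two particles of the same fluid obeys a \emph{linear} differential inequality. This constructs the fluids and bounds the time between remappings from below.
\item (Error) The kernel is bounded, and affine away from its jump. This compares the numerical force directly with the exact Coulomb force. One application of Gronwall's lemma then handles the projection, regularization and remapping errors together.
\end{itemize}
The only result we quote is the existence of the solution to be approximated.

The comparison holds uniformly over all particles, so it also bounds the gradient of the numerical field. A few more lines show that, for $\delta\sim h$, the number of remappings stays bounded and the error is $\mathcal O(h)$. This is optimal and appears to be new.

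The individual tools are known. The kernel inequality \eqref{eq:rope} and the symmetrization used to prove \eqref{eq:mean} are Hauray's ``rope'' argument \cite{Hauray,HS}, written here with one regularized and one singular kernel. Maximum-norm comparison of trajectories was used for particle methods by Cottet and Raviart \cite{CR}. Control of a mollified density by such a comparison is familiar from mean-field limits \cite{HJ,Laz}. The fixed point \eqref{eq:picard} is the classical one for Lipschitz forces \cite{Dob}, and following the Jacobian of the flow is standard for Euler--Poisson equations \cite{ELT}. Our contribution is to apply these tools to the remapped scheme as a whole, and to feed the error bound back into the count of remappings.

\subsection{Organization of the paper}
Section~\ref{sec:VP} fixes the setting. The two facts above are proved in Sections~\ref{sec:fluids} and~\ref{sec:stab}. Section~\ref{sec:scheme} recalls the scheme and states the theorem, which is proved in Section~\ref{sec:proof}. Remark~\ref{rem:compare} compares the statement with that of \cite{BCH}, whose displayed error bound contains two slips in its constants.

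\section{The Vlasov--Poisson system}\label{sec:VP}

Let $\T=\R/L\Z$ and $|x|_\T=\operatorname{dist}(x,L\Z)$. We consider on $[0,T]\times\T\times\R$ the system
\begin{equation}\label{eq:VP}
\partial_tf+v\partial_xf+E\partial_vf=0,\qquad
E=K\star(\rho-1),\qquad \rho=\int_\R f\dd v,
\end{equation}
where $K$ is $L$-periodic, $K(x)=\frac12-\frac xL$ on $(0,L)$, and $K(0)=0$. For $0<\delta<L$, the regularized kernel of \cite{BCH} is the average $K_\delta(x)=\frac1\delta\int_{x-\delta/2}^{x+\delta/2}K$. Both kernels have mean zero, so the background $-1$ can be dropped. Moreover
\begin{equation}\label{eq:K}
|K|,|K_\delta|\le\tfrac12,\qquad
K_\delta=K\ \text{ on }\{|x|_\T\ge\tfrac\delta2\},\qquad
K_\delta'=\tfrac1\delta\one_{\{|x|_\T<\delta/2\}}-\tfrac1L .
\end{equation}
In particular $|K_\delta'|\le1/\delta$.

\begin{definition}[Admissible initial data]
A measurable $f_0$ belongs to $\mathcal A$ if it has mass $L$ and $0\le f_0(x,v)\le g(|v|)$ a.e., for some non-increasing $g:[0,\infty)\to[0,\infty)$ with $\int_0^\infty(1+v)g(v)\dd v<\infty$.
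\end{definition}

For $f_0\in\mathcal A$, system \eqref{eq:VP} has a unique solution with $E\in L^\infty(0,T;W^{1,\infty}(\T))$ and $f$ constant along the characteristics (\cite[Theorem 7.4]{Bostan}; see also \cite[Proposition 1.10]{Hauray}). As in \cite{BCH}, this is the solution to be approximated. Let $(X_t,V_t)(z)$ be the characteristic issued from the \emph{label} $z=(x,v)\in\Omega:=[0,L)\times\R$. Then $f(t)=(X_t,V_t)\#f_0$ and
\begin{equation}\label{eq:exact}
\dot X_t=V_t,\qquad \dot V_t=E(t,X_t),\qquad
E(t,\cdot)=\int_\Omega K\big(\cdot-X_t(z)\big)f_0(z)\dd z .
\end{equation}
Positions are always real numbers, reduced modulo $L$ in push-forwards. Since $|E|\le L/2$, we have $f(t,x,v)\le g\big((|v|-Lt/2)_+\big)$. As $\rho$ has mean $1$, it follows that
\begin{equation}\label{eq:R}
1\le R(t):=\|\rho(t)\|_{L^\infty(\T)}\le 2\|g\|_{L^1}+Lt\,g(0).
\end{equation}

For two measures of mass $L$ on $\T\times\R$ and $p\in\{1,\infty\}$, the distance $\W_p$ is the infimum, over all couplings $\gamma$, of the $L^p(\gamma)$ norm of the distance on $\T\times\R$. We use nothing about $\W_p$ beyond this definition.

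\section{Multi-fluid solutions}\label{sec:fluids}

Fix a grid $v_\ell=A+\ell h$, $\ell\in\Z$, with $A\in\R$ and $h>0$. Let $\mathcal K$ be the set of measures of mass $L$ of the form
\[
\sum_{\ell\in\Z}\rho^\ell(x)\otimes\delta_{v=u^\ell(x)},
\qquad 0\le\rho^\ell\in L^\infty(\T),\quad u^\ell\in W^{1,\infty}(\T).
\]
We say that such a measure is \emph{on the grid} if $u^\ell\equiv v_\ell$ for all $\ell$. In this section, $\mu=\sum_\ell\rho_0^\ell\otimes\delta_{v=v_\ell}$ is on the grid.

\subsection{Existence}
The characteristics of the regularized system with datum $\mu$ solve
\begin{equation}\label{eq:picard}
\Phi_t(x,v)=x+tv+\int_0^t(t-s)\int K_\delta\big(\Phi_s(x,v)-\Phi_s(z')\big)\,\mu(\mathrm dz')\dd s .
\end{equation}
Since $K_\delta$ is bounded and Lipschitz, Picard iteration for $\Phi_t-x-tv$ in the supremum norm gives a unique solution for all $t\ge0$. The regularized solution is $\mu_t=(\Phi_t,\dot\Phi_t)\#\mu$. Its field $F(t,\cdot)=\int K_\delta(\cdot-\Phi_t)\dd\mu$ satisfies
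\begin{equation}\label{eq:F}
|F|\le L/2,\qquad |\partial_xF|\le L/\delta .
\end{equation}

Put $\psi^\ell_t(x)=\Phi_t(x,v_\ell)$. For $\ell\in\Z$ and real $x\ne y$, consider the difference quotient
\[
J(t)=\frac{\psi^\ell_t(x)-\psi^\ell_t(y)}{x-y}.
\]
From $\ddot\psi^\ell_t=F(t,\psi^\ell_t)$ we get
\begin{equation}\label{eq:J}
J(0)=1,\qquad \dot J(0)=0,\qquad |\ddot J(t)|\le\|\partial_xF(t)\|_{L^\infty(\T)}\,|J(t)| .
\end{equation}
By \eqref{eq:F}, $J$ and $\dot J$ are therefore bounded on bounded time intervals, uniformly in $\ell,x,y$. Hence $m(t)=\inf_{\ell,x,y}J(t)$ is continuous, with $m(0)=1$. Let $t^*$ be its first zero, or $+\infty$ if there is none.

For $t<t^*$, each $\psi^\ell_t$ induces a bi-Lipschitz homeomorphism of $\T$. Thus $\mu_t\in\mathcal K$, with $\rho^\ell(t)=\psi^\ell_t\#\rho^\ell_0$ and $u^\ell(t)=\dot\psi^\ell_t\circ(\psi^\ell_t)^{-1}$, and
\begin{equation}\label{eq:u}
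|u^\ell(t)-v_\ell|\le\frac{Lt}2,\qquad
\|\partial_xu^\ell(t)\|_{L^\infty(\T)}=\sup_{x\ne y}\frac{|\dot J(t)|}{J(t)} .
\end{equation}
These are the fluids of \cite{BCH}. Indeed, $\psi^\ell$ is the flow of $u^\ell$, and the relations $\rho^\ell=\psi^\ell\#\rho^\ell_0$ and $\ddot\psi^\ell=F(t,\psi^\ell)$ are the Lagrangian form of the pressureless system
\[
\partial_t\rho^\ell+\partial_x(\rho^\ell u^\ell)=0,\qquad
\partial_tu^\ell+u^\ell\partial_xu^\ell=F=K_\delta\star\Big(\sum_j\rho^j-1\Big).
\]

\subsection{Growth of the velocity gradients}
Fix $\eta\in(0,1)$ and set $c_\eta=e^{-\eta}\sqrt{2\eta}$. The fluids will be used up to the time
\begin{equation}\label{eq:tau}
\tau=\sup\{t\in[0,t^*):Q(t)\le\eta\},\qquad
Q(t)=\sup_{\ell\in\Z}\int_0^t\|\partial_xu^\ell(s)\|_{L^\infty(\T)}\dd s .
\end{equation}

\begin{proposition}[Lifespan]\label{prop:life}
If $\tau<\infty$, then $\tau<t^*$, and $\tau\sqrt\Lambda\ge c_\eta$ for every $\Lambda$ that bounds $|\partial_xF|$ on $[0,\tau]\times\T$.
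\end{proposition}

\begin{proof}
By \eqref{eq:u}, $|\log J|\le Q\le\eta$ on $[0,\tau)$. Hence $m(\tau)\ge e^{-\eta}$, and so $\tau<t^*$. Again by \eqref{eq:u}, $Q$ is locally Lipschitz on $[0,t^*)$, so that $Q(\tau)=\eta$. On $[0,\tau]$ we have $e^{-\eta}\le J\le e^\eta$, and \eqref{eq:J} gives $|\dot J(t)|\le\Lambda e^\eta t$. Therefore
\[
\eta=Q(\tau)\le\int_0^\tau\Lambda e^{2\eta}t\dd t=\tfrac12\Lambda e^{2\eta}\tau^2 .\qedhere
\]
\end{proof}

\section{Stability estimate for the force}\label{sec:stab}

For a function $\phi$ of the label, write
\[
\|\phi\|_\infty=\sup_\Omega|\phi|,\qquad
\|\phi\|_1=\frac1L\int_\Omega|\phi|f_0\dd z\le\|\phi\|_\infty .
\]

\begin{proposition}[Comparison of the forces]\label{prop:force}
Let $X,Y:\Omega\to\R$ be measurable, with $d=|X-Y|$ bounded, and assume that $X\#f_0$ has density at most $R$ on $\T$. Set
\[
E=\int_\Omega K(\cdot-X)f_0\dd z,\qquad F=\int_\Omega K_\delta(\cdot-Y)f_0\dd z .
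\]
Then, for all $x,y\in\R$,
\begin{align}
|F(y)-E(x)|&\le(1+2R)\big(|x-y|+\|d\|_\infty\big)+R\delta,\label{eq:sup}\\
\|F(Y)-E(X)\|_1&\le(2+8R)\|d\|_1+2R\delta.\label{eq:mean}
\end{align}
\end{proposition}

All the convergence rates follow from \eqref{eq:sup}. Inequality \eqref{eq:mean} is used only to keep the exact initial error in \eqref{eq:main}.

\begin{proof}
The density bound gives, for $x\in\R$ and $r\ge0$,
\begin{equation}\label{eq:arc}
\int_\Omega\one_{\{|x-X(z')|_\T\le r\}}f_0(z')\dd z'\le2Rr .
\end{equation}
Next, for real $\alpha,\beta$ with $|\alpha-\beta|\le r$,
\begin{equation}\label{eq:rope}
|K_\delta(\beta)-K(\alpha)|\le\frac rL+\one_{\{|\alpha|_\T\le r+\delta/2\}} .
\end{equation}
Indeed, the left side is at most $1$. If the indicator vanishes, the segment from $\alpha$ to $\beta$ stays at distance more than $\delta/2$ from $L\Z$, and on this segment $K_\delta=K$ is affine with slope $-1/L$.

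Take $\alpha=x-X(z')$, $\beta=y-Y(z')$ and $r=|x-y|+\|d\|_\infty$, and integrate against $f_0(z')$. By \eqref{eq:arc}, $|F(y)-E(x)|\le r+2R(r+\delta/2)$, which is \eqref{eq:sup}.

For \eqref{eq:mean}, take $\alpha=X(z)-X(z')$, $\beta=Y(z)-Y(z')$ and $r=d(z)+d(z')$, and integrate against $f_0(z)f_0(z')/L$. The term $r/L$ contributes $2\|d\|_1$. The indicator is symmetric in $(z,z')$, so at the cost of a factor $2$ we may restrict its integral to $d(z')\le d(z)$, where $r\le2d(z)$. By \eqref{eq:arc}, it contributes at most $4R(2\|d\|_1+\delta/2)$.
\end{proof}

\section{The multi-fluid approximation}\label{sec:scheme}

\subsection{Approximation of the initial data}
Let $G$ round the velocity to the grid:
\[
G(x,v)=(x,v_\ell)\qquad\text{if } v_\ell-\tfrac h2\le v<v_\ell+\tfrac h2 .
\]
The measure $G\#f_0$ is on the grid, its densities being at most $hg(0)$. Any coupling of $f_0$ with it must move each point onto a grid line, and $G$ does so by the shortest path. Hence
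\begin{equation}\label{eq:init}
\W_1(G\#f_0,f_0)=\int_\Omega\operatorname{dist}(v,A+h\Z)\,f_0\dd z\le\frac{hL}2 .
\end{equation}

\subsection{Remapping}
The remapping operator of \cite{BCH} keeps the densities and rounds each $u^\ell(x)$ to the grid, so it too is the push-forward by $G$. We denote the approximate solution, called $f^N_\delta$ in \cite{BCH}, by $f_h$.

\begin{definition}[The scheme of \cite{BCH}]
Set $s_0=0$ and $f_h(0)=G\#f_0$. Given $f_h(s_k)$ on the grid, let $\mu^k_t$ and $\tau_k$ be the solution and the time \eqref{eq:tau} associated with $\mu=f_h(s_k)$, and set
\[
s_{k+1}=s_k+\tau_k,\qquad
f_h(s_k+t)=\mu^k_t\quad(0\le t<\tau_k),\qquad
f_h(s_{k+1})=G\#\mu^k_{\tau_k}.
\]
If $\tau_k=\infty$, there is no further remapping. The numerical field is $E_h=K_\delta\star(\rho_h-1)$, where $\rho_h$ is the spatial density of $f_h$.
\end{definition}

\subsection{Main result}
With $R$ as in \eqref{eq:R}, put
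\[
r_T=\min\{k:s_k\ge T\},\qquad a(t)=8\int_0^t\big(1+R(s)\big)\dd s .
\]
The letter $C$ denotes constants that depend only on $T$, $L$, $g$ and $\eta$.

\begin{theorem}[Convergence]\label{thm:main}
Let $T>0$, $f_0\in\mathcal A$, $\eta\in(0,1)$, $h>0$ and $0<\delta<L$.
\begin{enumerate}
\item[(i)] The scheme defines a map $f_h:[0,T]\to\mathcal K$. It is $\W_1$-continuous on each $[s_k,s_{k+1})$, with left limit $\mu^k_{\tau_k}$ at $s_{k+1}$, and
\[
r_T\le1+\frac T{c_\eta}\sqrt{\frac L\delta}\le\frac C{\sqrt\delta}.
\]
\item[(ii)] For every $t\in[0,T]$,
\begin{equation}\label{eq:main}
\W_1\big(f(t),f_h(t)\big)\le e^{a(t)}\Big(\W_1(G\#f_0,f_0)+\frac{L\delta}4\Big)
+\frac{hL}2\sum_{0<s_k\le t}e^{a(t)-a(s_k)} .
\end{equation}
\item[(iii)] The error
\[
\mathcal E:=\sup_{[0,T]}\Big(\W_1(f,f_h)+\W_\infty(f,f_h)+\|E-E_h\|_{L^\infty(\T)}\Big)
\]
satisfies $\mathcal E\le C(\delta+hr_T)\le C(\delta+h/\sqrt\delta)$. The last bound is smallest for $\delta\sim h^{2/3}$, where it gives $\mathcal E=\mathcal O(h^{2/3})$.
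\item[(iv)] In fact $r_T\le C(1+h/\delta)$ and $\mathcal E\le C(\delta+h^2/\delta)$. Thus $r_T=\mathcal O(1)$ and $\mathcal E=\mathcal O(h)$ for $\delta\sim h$.
\end{enumerate}
\end{theorem}

The order $h$ cannot be improved. As $h\to0$, the function $h^{-1}\operatorname{dist}(v,A+h\Z)$ tends to its mean $1/4$ in $L^\infty$ weak-$*$, so the initial error \eqref{eq:init} is equivalent to $hL/4$.

\begin{remark}[Comparison with the original statement]\label{rem:compare}
Parts (i)--(iii) give Theorem 5.1 of \cite{BCH}, where $f$ is estimated in $\W_1$ and $E$ in $L^1(\T)$. The bound corresponding to \eqref{eq:main} is displayed there as
\begin{equation}\label{eq:printed}
e^{\bar a(T)}\big(\W_1(G\#f_0,f_0)+\delta\big)+\frac{hL}2\sum_{k=0}^{r_T-1}e^{\bar a(s_k)} .
\end{equation}
Here $\bar a$ is defined like $a$, with a further supremum over the regularized solutions, so that $\bar a'\ge a'$. We have corrected two slips in this display. First, the term $\delta$ is taken from \cite{Hauray}, where the mass is $1$; for mass $L$ it should read $L\delta$. Second, the sum is obtained in \cite[Section 6, Step 2]{BCH} by iterating
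\[
\varepsilon_{k+1}\le e^{\bar a(s_{k+1})-\bar a(s_k)}\varepsilon_k+hL/2,
\]
and this iteration produces the weights $e^{\bar a(t)-\bar a(s_k)}$, not $e^{\bar a(s_k)}$. Estimate \eqref{eq:main} implies the corrected bound for all $h$ and $\delta$. Both families of weights lie in $[1,e^{\bar a(T)}]$, which is all that the rate requires.

We do not claim the weights of \eqref{eq:printed} for all parameters. However, \eqref{eq:main} does imply the bound \eqref{eq:printed}, read with $L\delta$, whenever $hr_T\le\delta$. By (iv) this holds once $\delta/h$ exceeds a constant, and in particular for $\delta\sim h^{2/3}$ and $h$ small.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

\noindent\emph{\textbf{Step 1: Construction of the approximate solution.}}
Suppose that $f_h(s_k)$ is on the grid and $\tau_k<\infty$. By Proposition~\ref{prop:life} and \eqref{eq:F}, $\mu^k_t\in\mathcal K$ on the closed interval $[0,\tau_k]$, and $\tau_k\ge c_\eta\sqrt{\delta/L}$. By the first bound in \eqref{eq:u}, each grid line receives mass under $G$ from finitely many fluids only. The new densities are therefore bounded, and $f_h(s_{k+1})$ is on the grid. If instead $\tau_k=\infty$, then $\mu^k_t\in\mathcal K$ for all $t$. By induction, $f_h$ is defined for all times, with values in $\mathcal K$.

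The intervals $[s_k,s_{k+1}]$ with $k\le r_T-2$ lie in $[0,T]$, and remapping does not change the field. Proposition~\ref{prop:life} thus gives
\begin{equation}\label{eq:count}
1\le r_T\le1+\frac{T\sqrt\Lambda}{c_\eta},\qquad
\Lambda:=\sup_{t\in[0,T]}\|\partial_xE_h(t)\|_{L^\infty(\T)}\le\frac L\delta .
\end{equation}

Every operation of the scheme is a push-forward. Composing them, we can write $f_h(t)=(Y_t,U_t)\#f_0$, where $(Y_0,U_0)=G$ and, between remappings,
\begin{equation}\label{eq:num}
\dot Y_t=U_t,\qquad \dot U_t=E_h(t,Y_t),\qquad
E_h(t,\cdot)=\int_\Omega K_\delta\big(\cdot-Y_t(z)\big)f_0(z)\dd z .
\end{equation}
At a remapping time, $Y$ is continuous and $U$ jumps by at most $h/2$. Between remappings, $|\dot Y_t|+|\dot U_t|$ is bounded on $[0,T]$ by $|v|$ plus a constant, which is integrable against $f_0$. This gives the continuity and the left limits in $\W_1$, and proves (i).

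\medskip
\noindent\emph{\textbf{Step 2: Error estimate.}}
For $p\in\{1,\infty\}$, let
\[
e_p(t)=\|X_t-Y_t\|_p+\|V_t-U_t\|_p .
\]
Both fields are bounded, so $e_p$ is finite, and Lipschitz between remappings. Coupling the two particles that carry the same label shows that
\begin{equation}\label{eq:couple}
\W_1(f,f_h)\le Le_1\le Le_\infty,\qquad \W_\infty(f,f_h)\le e_\infty .
\end{equation}
Subtract \eqref{eq:num} from \eqref{eq:exact}. Use \eqref{eq:sup} at $(x,y)=(X_t(z),Y_t(z))$ if $p=\infty$, and \eqref{eq:mean} if $p=1$. In both cases, for almost every $t$ between remappings,
\[
e_p'\le(2+8R)e_p+2R\delta\le a'\,(e_p+\delta/4).
\]
Hence $e^{-a}(e_p+\delta/4)$ is non-increasing between remappings, and at $s_k$ it increases by at most $e^{-a(s_k)}h/2$. That is,
\begin{equation}\label{eq:gronwall}
e_p(t)+\frac\delta4\le e^{a(t)}\Big(e_p(0)+\frac\delta4\Big)+\frac h2\sum_{0<s_k\le t}e^{a(t)-a(s_k)} .
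\end{equation}
By \eqref{eq:init}, $Le_1(0)=\W_1(G\#f_0,f_0)$, so the case $p=1$ proves (ii).

\medskip
\noindent\emph{\textbf{Step 3: Convergence estimate.}}
We have $e_\infty(0)\le h/2$, and the sum in \eqref{eq:gronwall} has at most $r_T$ terms. Therefore
\begin{equation}\label{eq:D}
D:=\sup_{[0,T]}e_\infty\le e^{a(T)}(\delta+hr_T).
\end{equation}
Taking $x=y$ in \eqref{eq:sup} gives $\|E-E_h\|_{L^\infty(\T)}\le(1+2R)D+R\delta$. With \eqref{eq:couple}, \eqref{eq:R} and (i), this proves (iii). The proof of the theorem of \cite{BCH} is complete.

\medskip
\noindent\emph{\textbf{Step 4: The optimal rate.}}
If $|x-Y_t(z)|_\T<\delta/2$, then $|x-X_t(z)|_\T\le D+\delta/2$. So, by \eqref{eq:K} and \eqref{eq:arc},
\[
0\le1+\partial_xE_h(t,x)=\frac1\delta\int_\Omega\one_{\{|x-Y_t(z)|_\T<\delta/2\}}f_0(z)\dd z
\le R(t)\Big(1+\frac{2D}\delta\Big).
\]
By \eqref{eq:D} and $r_T\ge1$, this yields $\Lambda\le Cr_T(1+h/\delta)$. Then \eqref{eq:count} gives
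\[
r_T^2\le C(1+\Lambda)\le Cr_T(1+h/\delta).
\]
Since $r_T$ is finite, $r_T\le C(1+h/\delta)$. Inserting this in (iii) and using $2h\le\delta+h^2/\delta$ proves (iv).\qed

\end{document}
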